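\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Generalizations of the Conway--Soifer Covering}\\

\vspace*{+.3in}

Claude. Autonomous unpublished manuscript

\vspace{+.4in}
{\bf Abstract}
\end{center}

Let $\sO_d$ be the Hill simplex $1 \ge x_1 \ge \cdots \ge x_d \ge 0$, and
call its images under translations and coordinate permutations ``tiles''.
The simplex $n\sO_d$ can be dissected into $n^d$ tiles. How many more are
needed to cover $(n+\eps)\sO_d$? Conway and Soifer showed in 2005 that two
suffice when $d=2$ and $\eps$ is small, and in 2017 Todd gave a covering in
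$d$ dimensions with about $d(d-1)n^{d-2}$ extra tiles.
We prove that the $n^d$ tiles may be resized in any way, and that they can
then be translated so as to cover $n\sO_d$ scaled by their mean size.
It follows that $d$ extra tiles suffice for all $n$ and $d$ if $\eps$ is
small. For fixed $d$ we show that the least number of extra tiles is
$d\eps n^{d-1}+O(\eps n^{d-2}+1)$, uniformly for $0<\eps\le1$.
If arbitrary congruent copies of $\sO_d$ are allowed, then for $d\ge2$ and
small $\eps$ it is enough to add $\lfloor\log_2 d\rfloor$ of them.
In particular, $n^3+1$ copies of $\sO_3$ cover $(n+\eps)\sO_3$.

\vspace{0.8\baselineskip}
Keywords: coverings, Hill simplices, orthoschemes, Freudenthal
triangulation, Conway--Soifer problem

\vspace{0.8\baselineskip}
2020 Mathematics Subject Classification: 52C17 (52B45, 52C22)

\section{Introduction}\label{Sec1}

With $\sO_d$ and its tiles as above, let $N_d(X)$ be the least number of
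tiles that cover $X\sO_d$, and let $C_d(X)$ be the least number of congruent
copies of $\sO_d$ that do so. Comparing volumes gives
\begin{equation}\label{EqVol}
X^d \le C_d(X) \le N_d(X) \,.
\end{equation}
When $X$ is a positive integer $n$, Freudenthal's
triangulation~\cite{Freu1942} shows that equality holds. Our subject is
what happens when $X$ is a little larger than $n$.

In the plane, a linear map turns the tiles into unit equilateral triangles.
Conway and Soifer~\cite{CoSo2005} found two ways to cover an equilateral
triangle of side $n+\eps$ with $n^2+2$ of these. They conjectured that
$n^2+1$ never suffice, even if the triangles may be rotated, and this
is still open. Karabash and Soifer~\cite{KaSo2005} showed that $n^2+1$
congruent copies do suffice for every other shape of triangle.
Baek and Lee~\cite{BaLe2023} proved that $N_2(n+\eps)=n^2+2$ precisely when
$0<\eps\le 1/(n+1)$, and Boyer~\cite{Boye2026} has studied larger values
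of $\eps$.

The problem in higher dimensions was raised by Todd~\cite{Todd2017}. By
compressing the bottom layer of the triangulation he proved, for $d\ge2$,
that
\begin{equation}\label{EqTodd}
N_d\Bigl(n+\frac1{n+2}\Bigr) \le (n+1)^d+(n-1)^d-n^d
= n^d+d(d-1)n^{d-2}+\cdots \,,
\end{equation}
and he asked whether $n^d+1$ tiles can cover $(n+\eps)\sO_d$ for some
$\eps>0$.\footnote{Our comparisons are with the arXiv version
of~\cite{Todd2017}. There is also a revision dated July 2023, of which we have
seen only the opening. It describes the question as unanswered, and
indicates that (\ref{EqTodd}) is followed by a further result.}

The main goal of this paper is to find the asymptotic size of the excess
$N_d(n+\eps)-n^d$ in every dimension. Theorem~\ref{Th2} shows that, for
$d\ge2$, $n\ge30d$ and $0<\eps\le1$,
\begin{equation}\label{EqMain}
d\eps n^{d-1} \;\le\; N_d(n+\eps)-n^d \;\le\;
d\eps n^{d-1}+30d^2\eps n^{d-2}+d \,.
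\end{equation}
The same bounds hold for $C_d$. At Todd's value of $\eps$, the true
excess for $d\ge3$ is therefore asymptotic to $dn^{d-2}$, which is smaller
than that in (\ref{EqTodd}) by a factor $d-1$. The theorem also shows that
$$
N_d\Bigl(n+\frac{1}{d\,n^{d-1}}\Bigr)\le n^d+d
$$
for every $n\ge1$. For $d=2$ this is the result of Conway and Soifer.

Our coverings use the device, due to Conway and Soifer, of sliding the
members of a row against one another so as to exchange length for width.
In $d$ dimensions we do this in all the columns of the triangulation at once,
by different amounts. The resulting ``Resizing Theorem'' is proved in
Section~\ref{Sec2}, and the main theorem is deduced from it in
Section~\ref{Sec3}.

In Section~\ref{Sec4} we allow rotations, as Conway and Soifer did, and show
that $n^d+\lfloor\log_2d\rfloor$ copies are then enough (Theorem~\ref{Th3}).
So for congruent copies the answer to Todd's question in three dimensions is
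yes, for every $n$. We do not decide the question as he posed it, for tiles
with $d\ge3$.

\vspace*{+.1in}
\noindent{\bf Notation.}
For any real $X$, $X\sO_d$ denotes the set $X\ge x_1\ge\cdots\ge x_d\ge0$,
which is empty if $X<0$. We write $u_+:=\max(u,0)$.
In Sections~\ref{Sec2} and~\ref{Sec3} we put $x_0:=0$.
A \emph{cell} in $\RR^d$ is a cyclic list $g=(g_0,\ldots,g_d)$ of affine
functions
$$
g_j = x_{p_{j+1}}-x_{p_j}+c_j \,,
$$
where $p_0,\ldots,p_d$ is an ordering of $0,1,\ldots,d$, the $c_j$ are real
constants, and the subscripts of $g$ and $p$ are read modulo $d+1$.
We always start the list so that $p_0=0$. The \emph{size} of the cell is the
constant $s:=g_0+\cdots+g_d$. We also regard the cell as the set of points
where all the $g_j$ are nonnegative. This set is empty if $s<0$. Otherwise,
in terms of $z_j:=g_0+\cdots+g_{j-1}=x_{p_j}+\mbox{constant}$, it is given by
$0\le z_1\le\cdots\le z_d\le s$. Thus it is a tile scaled by $s$, and has
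volume $s^d/d!$. The tiles are the cells of size $1$.

Adding constants with sum zero to the $g_j$ translates the cell. The
translation vector is a linear function of these constants, and vanishes only
when they all do.

\section{The ``Resizing Theorem''}\label{Sec2}

We first describe a single column. Let $d\ge2$, let $g$ be a cell of size
$s$ in $\RR^{d-1}$, and let $\sigma_1,\ldots,\sigma_m$ ($m\ge1$) be real
numbers. Define affine functions on $\RR^{d-1}$ by
\begin{equation}\label{EqL}
L_0:=0 \,, \qquad L_i:=L_{i-1}+g_{i-1}+\sigma_i-s \quad (1\le i\le m)\,,
\end{equation}
where the subscripts of $g$ are now read modulo $d$. Then $L_i$ differs from
$x_{p_i}$ by a constant. So if we replace $g_{i-1}$ in the list $g$ by the two
functions
$$
x_d-L_{i-1}\,, \qquad L_i-x_d \,,
$$
we obtain a cell in $\RR^d$, and by (\ref{EqL}) its size is $\sigma_i$.
We call these $m$ cells the \emph{column} over $g$ with sizes
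$\sigma_1,\ldots,\sigma_m$, and we call $L_m$ its \emph{roof}.
The $i$th cell contains the set
$$
P_i:=\{(y,x_d) \mid y\in g,\ L_{i-1}(y)\le x_d\le L_i(y)\} \,,
$$
which we call its \emph{core}. The cores cover everything between the floor
and the roof:
\begin{equation}\label{EqCol}
\{(y,x_d)\mid y\in g,\ 0\le x_d\le L_m(y)\}\subseteq P_1\cup\cdots\cup P_m\,.
\end{equation}
Indeed, a point on the left lies in $P_i$ for the least $i\ge1$ such that
$x_d\le L_i(y)$. This argument does not need the numbers $L_i(y)$ to be
increasing, so (\ref{EqCol}) holds with no restriction on the sizes.

Now fix $n\ge1$. The hyperplanes $x_i-x_j\in\ZZ$ ($0\le i<j\le d$) cut
$n\sO_d$ into a set $\sT_d$ of $n^d$ tiles; this is Freudenthal's
triangulation. The functions of a tile in $\sT_d$ are the lengths of the
successive arcs into which $x_0,\ldots,x_d$ divide the circle $\RR/\ZZ$.

This triangulation is made of columns. For let $B\in\sT_{d-1}$ have functions
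$g_j$. On the interior of $B$ the numbers $x_j+k$ ($0\le j<d$, $k\in\ZZ$) are
distinct and occur in a fixed order. Those lying in $[0,x_{d-1}]$ form a
sequence
$$
0=L_0<L_1<\cdots<L_m=x_{d-1}
$$
with successive differences $g_0,g_1,\ldots\,$. Hence the tiles of $\sT_d$
that project onto $B$ form the column over $B$ with all sizes equal to $1$,
and its roof is $x_{d-1}$. We denote the number of these tiles by $m_B$, and
write $B=B(\tau)$ when $\tau$ is one of them. Note that $\sum_B m_B=n^d$.

\begin{theorem}\label{Th1}
Let $n,d\ge1$. For every real vector $\delta=(\delta_\tau)_{\tau\in\sT_d}$
there are cells $\tau[\delta]$ $(\tau\in\sT_d)$, obtained by adding to each
function of $\tau$ a constant that depends linearly on $\delta$, such that

\noindent{\rm (a)} $\tau[\delta]$ has size $1+\delta_\tau$;

\noindent{\rm (b)} the cells $\tau[\delta]$ cover $X\sO_d$, where
$X:=n+n^{1-d}\sum_\tau\delta_\tau$;

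\noindent{\rm (c)} if one of the functions of $\tau$ is $x_d$, that function
is unchanged.
\end{theorem}

\noindent{\bf Proof.}
If $d=1$, put $a_i:=i+\delta_1+\cdots+\delta_i$ and use the cells
$(x_1-a_{i-1},\,a_i-x_1)$ for $1\le i\le n$. They cover $a_n\sO_1$ by the
argument used for (\ref{EqCol}). Suppose then that $d\ge2$ and that the
theorem holds in dimension $d-1$. There are three steps.

\noindent(i)
Take any real vectors $\eta=(\eta_B)_{B\in\sT_{d-1}}$ and
$\delta=(\delta_\tau)_{\tau\in\sT_d}$. Over each cell $B[\eta]$ erect the
column of $m_B$ cells with sizes $1+\delta_\tau$, where $\tau$ runs in order
through the tiles above $B$. The functions of the new cells differ from those
of the original tiles by constants that are linear in $(\eta,\delta)$.
Property (a) holds by construction. So does (c), since in the triangulation
the function $x_d$ occurs only as $x_d-L_0$.

Let $h_{B,j}(\eta)$ be the constant added to the $j$th function of $B$.
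By (\ref{EqL}), the roof over $B[\eta]$ is
$$
x_{d-1}+\bar\delta_B-(\Lambda\eta)_B \,,
$$
where
$$
\bar\delta_B:=\sum_{B(\tau)=B}\delta_\tau\,,\qquad
(\Lambda\eta)_B:=m_B\eta_B-\sum_{i=1}^{m_B}h_{B,i-1}(\eta)\,.
$$
Here $\Lambda$ is a linear map from $\RR^{\sT_{d-1}}$ to itself.
By induction the cells $B[\eta]$ cover $Y(\eta)\sO_{d-1}$, where
$Y(\eta):=n+n^{2-d}\sum_B\eta_B$. If $\Lambda\eta=\bar\delta$, every roof is
$x_{d-1}$, and (\ref{EqCol}) shows that the cores of the new cells cover
$Y(\eta)\sO_d$.

\noindent(ii)
We claim that $\Lambda$ is invertible. Suppose $\Lambda\eta=0$, and apply (i)
to $t\eta$ and $\delta=0$, where $t$ is any real number. The new cells have
size $1$, so they are translates $\tau+tu_\tau$ of the original tiles, for
certain fixed vectors $u_\tau$. They cover $Y(t\eta)\sO_d$, and so
$Y(t\eta)\le n$ by volume. Since this holds for both signs of $t$, we have
$Y(t\eta)=n$.

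The $n^d$ tiles $\tau+tu_\tau$ therefore cover $n\sO_d$ with no volume to
spare, and each of them is contained in $n\sO_d$. Letting $t\to\infty$ gives
$u_\tau=0$. So no function of any $\tau$ has changed.

The first cell over $B[\eta]$ retains all the functions of $B[\eta]$ except
the one numbered $0$. Hence $h_{B,j}(\eta)=0$ for $1\le j\le d-1$.
If $m_B\ge2$, the second cell retains the function numbered $0$, and
$h_{B,0}(\eta)=0$ as well. If $m_B=1$, that function of $B$ is
$g_0=L_1=x_{d-1}$, and it is unchanged by (c) in dimension $d-1$.
In both cases $B[\eta]=B$, and comparing sizes gives $\eta_B=0$.
This proves the claim.

\noindent(iii)
Given $\delta$, put $\eta:=\Lambda^{-1}\bar\delta$ and let $\tau[\delta]$ be
the cells constructed in (i). They depend linearly on $\delta$ in the required
sense, and $Y(\eta)=n+\beta(\delta)$ for some linear function $\beta$.
To identify $\beta$, replace $\delta$ by $t\delta$ and compare volumes:
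$$
\sum_\tau(1+t\delta_\tau)^d\ge\bigl(n+t\beta(\delta)\bigr)^d
$$
for all sufficiently small $|t|$. The two sides agree at $t=0$, so their
derivatives agree there too. Thus $\sum_\tau\delta_\tau=n^{d-1}\beta(\delta)$,
which gives $Y(\eta)=X$ and proves (b).~~~$\bsq$

\vspace*{+.1in}
\noindent{\bf Example 1.}
Let $d=n=2$, and use equilateral coordinates. The theorem says that three
upright triangles of any sides $a,b,c$ and one inverted triangle of any side
$e$ can be translated to cover an upright triangle of side $(a+b+c+e)/2$.

\vspace*{+.1in}
\noindent{\bf Example 2.}
If all the $\delta_\tau$ are equal and greater than $-1$, the total volume of
the cells is that of $X\sO_d$. So the coefficient $n^{1-d}$ in (b) cannot be
improved.

\vspace*{+.1in}
\noindent{\bf Example 3.}
Suppose just one of the $\delta_\tau$ is nonzero, and equal to $\gamma>0$.
Then $n^d-1$ tiles and one cell of size $1+\gamma$ cover
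$(n+\gamma n^{1-d})\sO_d$. Covering that cell in its turn, we find
\begin{equation}\label{EqRed}
\begin{split}
N_d(n+\gamma n^{1-d}) &\le n^d-1+N_d(1+\gamma)\,,\\
C_d(n+\gamma n^{1-d}) &\le n^d-1+C_d(1+\gamma)\,.
\end{split}
\end{equation}
Thus an excess that can be achieved for $n=1$ can be achieved for every $n$.

\section{The main theorem}\label{Sec3}

\begin{theorem}\label{Th2}
Let $d\ge2$.

\noindent{\rm (a)} For every $n\ge1$, the simplex $(n+\eps)\sO_d$ can be
covered by $n^d+d$ tiles if $0<\eps\le1/(d\,n^{d-1})$.

\noindent{\rm (b)} If $n\ge30d$ and $k$ is an integer with
$1\le k\le2n^{d-1}$, it can be covered by $n^d+dk$ tiles if
$$
0<\eps\le\frac{k}{n^{d-1}}\Bigl(1-\frac{15d}{n}\Bigr)\,.
$$
In particular, {\rm (\ref{EqMain})} holds.
\end{theorem}

\noindent{\bf Proof.}
Let $g$ be a cell of size $1+1/d$. At each of its points, at least one of the
$d+1$ functions satisfies $g_j\ge1/d$. That point lies in the tile obtained by
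subtracting $1/d$ from $g_j$. Hence $N_d(1+1/d)\le d+1$, and (a) follows from
(\ref{EqRed}).

For (b) we will insert the extra tiles into the columns, $d$ at a time. We
first need to know that the sizes of the bases stay close to $1$.

\noindent(i)
Let $\delta$ be arbitrary and $\eta:=\Lambda^{-1}\bar\delta$, as in the proof
of Theorem~\ref{Th1}. We claim that
\begin{equation}\label{EqEn}
\sum_\tau\bigl(\delta_\tau-\eta_{B(\tau)}\bigr)^2\le2\sum_\tau\delta_\tau^2\,.
\end{equation}
Consider the covering belonging to $t\delta$, for small $t>0$. The cell
$\tau[t\delta]$ has size $\sigma=1+t\delta_\tau$ and stands over a base of
size $s=1+t\eta_{B(\tau)}$. Its core $P$ always satisfies
$d!\vol(P)\le\sigma^d$. If $\sigma\ge s$ we can say more. The height of $P$ is
then $g_{i-1}+\sigma-s\ge0$ throughout the base, and the mean value of
$g_{i-1}$ on the base is $s/d$. Therefore
$$
d!\vol(P)=s^d+ds^{d-1}(\sigma-s)
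=\sigma^d-\binom d2t^2\bigl(\delta_\tau-\eta_{B(\tau)}\bigr)^2+O(t^3)\,.
$$
Since the cores cover $(n+t\beta(\delta))\sO_d$, we obtain
$$
\bigl(n+t\beta(\delta)\bigr)^d\le\sum_\tau(1+t\delta_\tau)^d
-\binom d2t^2\sum_\tau\bigl(\delta_\tau-\eta_{B(\tau)}\bigr)_+^2+O(t^3)\,.
$$
The terms of orders $0$ and $1$ in $t$ cancel, and the coefficient of $t^2$ on
the left is nonnegative. Letting $t\to0$ gives
$\sum_\tau(\delta_\tau-\eta_{B(\tau)})_+^2\le\sum_\tau\delta_\tau^2$.
Adding the same inequality for $-\delta$ proves (\ref{EqEn}).

\noindent(ii)
Give $\RR^{\sT_{d-1}}$ the inner product
$\langle a,b\rangle:=\sum_Bm_Ba_Bb_B$, with norm $\|\cdot\|$. For a vector $a$
in this space put $\delta_\tau:=a_{B(\tau)}$, and let
$Ha:=\Lambda^{-1}\bar\delta$. Then $H$ is linear, and (\ref{EqEn}) says that
$\|a-Ha\|\le\sqrt2\,\|a\|$. Hence
\begin{equation}\label{EqH}
\|Ha\|\le\tfrac52\,\|a\|\,.
\end{equation}
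With $\eta=Ha$, the proof of Theorem~\ref{Th1} shows that the cells $B[\eta]$
cover $X\sO_{d-1}$, where
\begin{equation}\label{EqX}
X=n+n^{1-d}\sum_Bm_Ba_B\,,
\end{equation}
and that a column of $m_B$ cells of size $1+a_B$ over $B[\eta]$ has roof
$x_{d-1}$.

\noindent(iii)
Replace that column by one consisting of $m_B+dk_B$ cells of size $1$, where
$k_B\ge0$ is an integer. By (\ref{EqL}), changing the first $m_B$ sizes to $1$
lowers the roof by $m_Ba_B$. Each further run of $d$ cells uses every function
of the base once, and so raises the roof by
$$
s+d(1-s)=1-(d-1)\eta_B\,,
$$
where $s=1+\eta_B$. Put $\kappa_B:=k_B/m_B$. The new roofs are all equal to
$x_{d-1}$ provided that
\begin{equation}\label{EqFix}
a_B=\kappa_B\bigl(1-(d-1)(Ha)_B\bigr)\quad\mbox{for all }B\,.
\end{equation}
In that case, by (\ref{EqCol}), we have covered $X\sO_d$ with
$n^d+d\sum_Bk_B$ tiles.

\noindent(iv)
There are $n^{d-1}$ columns and $\sum_Bm_B=n^d$, so
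$\sum_B\lfloor3m_B/n\rfloor\ge2n^{d-1}\ge k$. We may therefore choose the
$k_B$ so that $\sum_Bk_B=k$ and $0\le\kappa_B\le3/n$. Then
$$
\|\kappa\|^2=\sum_Bk_B\kappa_B\le3k/n\,.
$$
Let $K$ be the diagonal map with entries $\kappa_B$. Equation (\ref{EqFix})
reads $(I+(d-1)KH)a=\kappa$. By (\ref{EqH}), the norm of $(d-1)KH$ is at most
$15(d-1)/(2n)<\frac12$. So there is a solution $a$, and
$\|a\|\le2\|\kappa\|$. Multiplying (\ref{EqFix}) by $m_B$ and summing, we get
$$
\sum_Bm_Ba_B=k-(d-1)\langle\kappa,Ha\rangle
\ge k-5(d-1)\|\kappa\|^2\ge k\Bigl(1-\frac{15d}n\Bigr)\,.
$$
Together with (\ref{EqX}), this gives the covering asserted in (b).

\noindent(v)
Finally, for $0<\eps\le1$ take
$k:=\lceil\eps n^{d-1}/(1-15d/n)\rceil$. Since $15d/n\le\frac12$, we have
$k\le2n^{d-1}$ and $k\le\eps n^{d-1}(1+30d/n)+1$. This is the upper bound in
(\ref{EqMain}). The lower bound follows from (\ref{EqVol}).~~~$\bsq$

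\vspace*{+.1in}
\noindent{\bf Remarks.}
(i) Many of the coverings in (b) are exactly optimal. If $n>15d^2k$ and
$$
k-\frac1d\;\le\;\eps n^{d-1}\;\le\;k\Bigl(1-\frac{15d}n\Bigr)\,,
$$
then $(n+\eps)^d>n^d+dk-1$, and so
$$
C_d(n+\eps)=N_d(n+\eps)=n^d+dk\,.
$$
In particular, for fixed $d$ the largest $\eps$ for which $n^d+d$ tiles
suffice is asymptotic to $n^{1-d}$. When $d=2$ its exact value is
$1/(n+1)$~\cite{BaLe2023}.

(ii) The number $n^d+d$ in (a) cannot be lowered, however small $\eps$ is, if
$d=2$~\cite{BaLe2023} or if $n=1$. To see the latter, note that a tile has
diameter $1$ in the norm $\max_{0\le i,j\le d}|x_i-x_j|$. The integer points
of $n\sO_d$, multiplied by $1+\eps/n$, are at mutual distances greater than
$1$ in this norm. Hence
\begin{equation}\label{EqPts}
N_d(n+\eps)\ge\binom{n+d}{d}\,,
\end{equation}
and for $n=1$ the right side is $d+1$.

(iii) Let $v_1,\ldots,v_d$ be independent unit vectors whose pairwise inner
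products are all equal. The linear map sending the coordinate vectors to the
$v_i$ takes $\sO_d$ to a general Hill simplex (cf.~\cite{Hill1895}), and takes
every tile to a congruent copy of it. So the theorem gives coverings of all
these simplices by congruent copies. For the equilateral triangle, part (a)
gives $\eps=1/(2n)$, the value attained by the second covering of Conway and
Soifer (see~\cite[\S2]{BaLe2023}).

\section{A smaller covering using rotations}\label{Sec4}

In this section we replace the $d+1$ tiles used in the proof of
Theorem~\ref{Th2}(a) by a much smaller number of congruent copies.

\begin{theorem}\label{Th3}
For each $d\ge2$ there is a $\gamma>0$ such that, for every $n\ge1$,
$$
C_d(n+\gamma n^{1-d})\le n^d+\lfloor\log_2d\rfloor\,.
$$
In particular, $C_3(n+\eps)=n^3+1$ for all sufficiently small $\eps>0$.
\end{theorem}

\noindent{\bf Proof.}
By (\ref{EqRed}) it is enough to cover
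$$
S:=\{x\mid1\ge x_1\ge\cdots\ge x_d\ge-\gamma\}\,,
$$
a translate of $(1+\gamma)\sO_d$, with $1+\lfloor\log_2d\rfloor$ copies of
$\sO_d$. In this proof it is convenient to put $x_0:=1$. For $1\le r\le d+1$
and $0<w<1$, let
$$
S(r,w):=\{x\in S\mid x_{d+1-r}\le w\}\,.
$$
For $r\le d$ this is a neighborhood in $S$ of a face of codimension $r$,
while $S(d+1,w)$ is empty. Each new copy will roughly double the codimension
of the face near which points remain uncovered.

\noindent(i)
Call a pair $(p,q)$ \emph{good} if there are a linear isometric embedding
$U:\RR^p\to\RR^q$ and a number $0<\theta<1$ with
$U(\sO_p)\subseteq\theta\sO_q$. (We take $\sO_0:=\{0\}$.) Every pair with
$q\ge2p$ is good, as is shown by the map
$$
(z_1,\ldots,z_p)\mapsto
\frac1{\sqrt2}\,(z_1,z_1,z_2,z_2,\ldots,z_p,z_p,0,\ldots,0)\,.
$$
The pair $(2,3)$ is also good. For let
\begin{align*}
f_1&:=\frac{(1,1,1)}{\sqrt6}+\frac{(2,-1,-1)}{\sqrt{12}}
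   =(0.985\ldots,\,0.119\ldots,\,0.119\ldots)\,,\\
f_2&:=\frac{(2,2,2)}{\sqrt6}=(0.816\ldots,\,0.816\ldots,\,0.816\ldots)\,.
\end{align*}
Then $f_1\cdot f_1=f_1\cdot f_2=1$ and $f_2\cdot f_2=2$. So the linear map
sending the vertices $(1,0)$ and $(1,1)$ of $\sO_2$ to $f_1$ and $f_2$ is
isometric, and both images lie in $0.99\,\sO_3$.

\noindent(ii)
Suppose that $1\le r\le q\le d$, that $(q-r,q)$ is good, and that $0<w'<1$.
We claim there is a $w\in(0,1)$ such that, whenever $\gamma\le w$, a single
copy of $\sO_d$ contains $S(r,w)\setminus S(q+1,w')$.

Put $p:=q-r$, identify $\RR^p$ with the first $p$ coordinates of $\RR^q$, and
extend $U$ to an orthogonal map of $\RR^q$. Choose a closed ball, with center
$c$ and radius $\rho<1$, inside $(1-\theta)w'\sO_q$, and let
$w:=\rho/\sqrt q$. Writing $x=(y,z)$ with $z\in\RR^q$, we use the copy
\begin{equation}\label{EqCopy}
\{(y,z)\mid(y,\,c+Uz)\in\sO_d\}\,.
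\end{equation}
Let $x\in S(r,w)\setminus S(q+1,w')$, and put $a:=x_{d-q}$. Then $a>w'$,
$$
a\ge z_1\ge\cdots\ge z_q\ge-w\,,\qquad z_{p+1}\le w\,.
$$
The point $z^*:=((z_1)_+,\ldots,(z_p)_+,0,\ldots,0)$ lies in $a\sO_p$ and
differs from $z$ by at most $w$ in each coordinate. So the Euclidean distance
from $z$ to $z^*$ is at most $\rho$, and
$$
c+Uz=\bigl(c+U(z-z^*)\bigr)+Uz^*
\in(1-\theta)w'\sO_q+\theta a\sO_q\subseteq a\sO_q\,.
$$
Since also $1\ge x_1\ge\cdots\ge x_{d-q}=a$, the point $x$ lies in
(\ref{EqCopy}), as claimed.

\noindent(iii)
Define $r_1<r_2<\cdots$ by $r_1:=1$, $r_2:=\min(3,d)+1$, and
$$
r_{j+1}:=\min(2r_j,d)+1\quad(j\ge2)\,,
$$
stopping at the first index $\ell$ for which $r_\ell=d+1$. By (i), the pair
$(q-r,q)$ is good for $r=r_j$, $q=r_{j+1}-1$ and each $j<\ell$. By induction,
$r_j\ge\min(2^j,d+1)$ for $2\le j\le\ell$. Hence
$\ell\le1+\lfloor\log_2d\rfloor$.

Put $w_\ell:=\frac12$, and use (ii) to choose $w_{\ell-1},\ldots,w_1$ in that
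order, taking $w'=w_{j+1}$ and $w=w_j$. Let $\gamma:=\min_jw_j$. The simplex
$\sO_d$ itself contains $S\setminus S(r_1,w_1)$. For each $j<\ell$, one more
copy contains $S(r_j,w_j)\setminus S(r_{j+1},w_{j+1})$. As $S(r_\ell,w_\ell)$
is empty, these $\ell$ copies cover $S$. For $d=3$ the matching lower bound is
(\ref{EqVol}).~~~$\bsq$

\vspace*{+.1in}
\noindent{\bf Remark.}
When $d=3$, all but one of the $n^3+1$ tetrahedra in this covering are tiles.
The exceptional one cannot always be dispensed with: nine congruent copies of
$\sO_3$ cover $(2+\eps)\sO_3$, whereas (\ref{EqPts}) shows that at least ten
tiles are needed.

\vspace*{+.1in}
Two questions remain. Is $N_d(n+\eps)\ge n^d+d$ for all $n$, $d$ and
$\eps>0$? This would make Theorem~\ref{Th2}(a) sharp and give a negative
answer to Todd's question. And must the excess in Theorem~\ref{Th3} grow
with $d$?

\end{document}
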